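# Exact adaptation in all $L_q$ norms with a multiscale kernel mixture of polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct priors on kernel mixtures of polynomials for nonparametric regression with random design. If the true function is $\alpha$-Hölder on $[0,1]^p$, the posterior contracts in $L_q$ at the rate $\{(q\wedge\log n)/n\}^{\alpha/(2\alpha+p)}$, simultaneously for all $1\le q\le\infty$. This rate is minimax uniformly in $q$. In particular, one posterior attains the $L_2$ rate with no logarithmic factor and the optimal supremum norm rate. The priors use no knowledge of the smoothness, the size of the function, the noise level or the design density. One version does not depend on $n$ and adapts to every smoothness permitted by its polynomial degree. A second version depends on $n$ and adapts to every $\alpha>0$. We also show that the original prior of Xie and Xu necessarily loses a logarithmic factor.

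## 1 Introduction

Suppose that we observe $y_i=f_0(x_i)+e_i$, $i=1,\dots,n$, with random design points $x_i\in[0,1]^p$ and Gaussian errors. For an $\alpha$-Hölder function $f_0$, the minimax rate is $n^{-\alpha/(2\alpha+p)}$ in $L_q$ for fixed $q<\infty$, and $(\log n/n)^{\alpha/(2\alpha+p)}$ in the supremum norm (Stone, 1982). A prior is adaptive if its posterior attains such a rate without using $\alpha$.

Xie and Xu (2017) introduced the kernel mixture of polynomials. They proved that its posterior contracts in $L_2$ at the rate $n^{-\alpha/(2\alpha+p)}(\log n)^t$, where at best $t>\alpha/(2\alpha+p)$. Their prior requires a known bound on $f_0$ and its derivatives, a known interval for the noise level, and a polynomial degree of at least $\alpha$.

Sharper results are available for one norm at a time. For $L_2$, Gao and Zhou (2016) removed the logarithm with a block prior. Xie, Jin and Xu (2017) dispensed with the bound on $f_0$ for that prior when $p=1$ and $\alpha>1/2$. Rosa (2025) obtained $L_2$ rates for several Gaussian process and series priors without a known bound and without assuming $\alpha>p/2$.

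For the supremum norm, Hoffmann, Rousseau and Schmidt-Hieber (2015) proved that a spike-and-slab prior is optimal in white noise, but it loses a logarithm in $L_2$. Their block prior is optimal in $L_2$ and suboptimal in the supremum norm. Yoo, Rivoirard and Rousseau (2017) extended the supremum norm result to regression with nearly uniform design and $\alpha>p/2$. They asked whether a lower limit on $\alpha$ is intrinsic to Bayesian procedures. Related results include Naulet (2022) for density estimation and Ročková and Rousseau (2024) for local rates in one dimension.

The closest result on simultaneous optimality is frequentist. In univariate white noise, Schmidt-Hieber (2013) constructed an estimator whose $L_q$ risk is at most a constant times
$$\min\{\sqrt q\,n^{-\alpha/(2\alpha+1)},\ (\log n/n)^{\alpha/(2\alpha+1)}\}.$$
He showed that truncating large empirical coefficients is essential to his construction. We know of no earlier prior that is adaptive and exactly minimax in both $L_2$ and $L_\infty$, even in white noise.

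In this paper we obtain a posterior that is exactly minimax in every $L_q$ at once. The result holds in any dimension, with no lower limit on $\alpha$. The design density is unknown and need only be bounded away from zero and infinity. The dependence on $q$ is $q^{\alpha/(2\alpha+p)}$ in place of $\sqrt q$, and we show that this is optimal.

Section 2 describes the model and the prior. Section 3 states the results, and Section 4 discusses their limits. Complete proofs are in the Supplementary Material.

## 2 Preliminaries

### 2.1 Setup

The $x_i$ are independent with density $p_x$ on $\mathcal X=[0,1]^p$, where $\kappa^{-1}\le p_x\le\kappa$. The errors are independent $\mathrm N(0,\sigma_0^2)$ variables, independent of the design. We assume $f_0\in\mathfrak C^{\alpha,B}(\mathcal X)$. This means that the derivatives of order at most $\lceil\alpha\rceil-1$ are bounded by $B$, and those of the top order are Hölder with exponent $\alpha-\lceil\alpha\rceil+1$ and constant $B$. Further notation is collected in the Appendix.

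A kernel mixture of polynomials is a function
$$f(x)=\sum_k w_k(x)P_k(x),\qquad w_k(x)=\frac{\varphi\{(x-\mu_k)/h\}}{\sum_l\varphi\{(x-\mu_l)/h\}},\tag{1}$$
where $\varphi$ is a kernel and the $P_k$ are polynomials. We use nested spaces $V_{j_0}\subset V_{j_0+1}\subset\cdots$ of such functions, with $j_0\ge1$. Each $V_j$ has a local basis $(\phi_{jk})_k$ and a multiscale basis $(\psi_\nu:|\nu|\le j)$, where $|\nu|$ denotes the level of $\nu$. The two bases coincide at level $j_0$. We consider two systems.

**The spline system of degree $m\ge1$.** Take isotropic tensor products of the biorthogonal spline wavelets on $[0,1]$ of Dahmen, Kunoth and Urban (1999), with primal order $m+1$. Choose the dual order large enough for the dual functions to be bounded (Cohen, Daubechies and Feauveau, 1992). We use the following properties of that construction.

- The space $V_j$ consists of continuous splines of coordinate degree $m$ with mesh $2^{-j}$, and it contains all polynomials of that degree.
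- The wavelets form a Riesz basis of $L_2$, and the scaling functions of each level are uniformly stable.
- At level $j$, the $L_2$-normalized primal and dual functions are $O(2^{jp/2})$ and have boundedly overlapping supports of diameter $O(2^{-j})$.

We multiply the primal functions of level $j$ by $2^{-jp/2}$. Every element of $V_j$ has the form (1) with the product triangle kernel, $h=2^{-j}$ and $\mu_k=k2^{-j}$; see Section S.1.

**The variable-degree system.** Let $j_0=1$ and
$$m_j=\min\{\bar m_n,\ \max(2p,\lceil j^{-1}\log_2n\rceil)\}.$$
The slowly diverging sequence $\bar m_n\ge 2p$ depends only on $n$ and $p$, and is specified in Section S.1. Let $\mathcal P_j$ be the space of piecewise polynomials of coordinate degree at most $m_j$ on the dyadic cubes of side $2^{-j}$.

Put $V_j=\mathcal P_j$ whenever $m_j=2p$. For the remaining levels, working downwards in $j$, let $V_j$ be the orthogonal projection of $\mathcal P_j$ onto $V_{j+1}$. Choose orthonormal bases of $V_j$ and $V_j\ominus V_{j-1}$ whose elements are supported in single cubes of levels $j$ and $j-1$, respectively. Multiplying them by $2^{-jp/2}$ gives the $\phi_{jk}$ and $\psi_\nu$.

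These functions have the form (1) with the uniform kernel. The construction adapts those of Alpert (1993) and Tausch and White (2003).

For the analysis only, put
$$J=\Big\lfloor\frac{\log_2n}{2\alpha+p}\Big\rfloor,\qquad N=2^{Jp},\qquad\lambda_j=n2^{-j(2\alpha+p)},\qquad\omega_j=n2^{-jp}+j^4,$$
and write $\omega_\nu=\omega_{|\nu|}$. Let $f_0^t$ be the part of the expansion of $f_0$ with levels at most $t$, and let $b_t=f_0-f_0^t$.

**Lemma 1 (Approximation and stability).** *Let $\alpha\le m+1$ for the spline system, and let $\alpha>0$ be arbitrary for the variable-degree system. There are integers $\Gamma,D\ge1$ such that the following hold for large $n$, with $\Gamma_j=\Gamma$ for $j\ge J/4$ and $\Gamma_j=\Gamma\log n$ for $j<J/4$.*

*(A1) Each basis function of level $j$ is attached to a cube $Q$ of level $j$, is bounded by $\Gamma_j$, and vanishes outside $Q^{[D]}$. At most $\Gamma_j$ functions are attached to each cube. For $j\ge(\log_2n)/(2p)$, elements of $V_j$ are polynomials of coordinate degree at most $\Gamma$ on cubes of level $j$.*

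*(A2) Uniformly in $t$,*
$$\Big\|\sum_k\theta_k\phi_{tk}+\sum_{|\nu|>t}\xi_\nu\psi_\nu\Big\|_2^2\asymp2^{-tp}\sum_k\theta_k^2+\sum_{|\nu|>t}2^{-|\nu|p}\xi_\nu^2.$$

*(A3) The coefficient of $\psi_\nu$ in $g$ is $\xi_\nu(g)=\int g\tilde\psi_\nu$, where $\|\tilde\psi_\nu\|_1\le\Gamma_{|\nu|}$ and $\sum_{|\nu|=j}|\tilde\psi_\nu|\le\Gamma_j2^{jp}$.*

*(A4) We have $|\xi_\nu(f_0)|\le C\Gamma_j2^{-j\alpha}$ for $|\nu|=j\le J$, and $\|b_t\|_\infty\le C2^{-t\alpha}$ for $J/2\le t\le J$.*

### 2.2 Prior specification

Write $f=\sum_\nu\xi_\nu\psi_\nu$, with finitely many nonzero coefficients. Group these by level and magnitude into the *classes*
$$S_{j\ell}=\{\nu:|\nu|=j,\ 2^\ell\le|\xi_\nu|<2^{\ell+1}\},\qquad\ell\in\mathbb Z.$$
Let $N_j=\max(2^{jp},\#\{\nu:|\nu|=j\})$, and define
$$\mathrm{pen}(\xi)=\sum_{(j,\ell):S_{j\ell}\ne\emptyset}\{\mathrm{ent}_j(\#S_{j\ell})+|\ell|\},\qquad\mathrm{ent}_j(s)=s\log\frac{\mathrm e^2N_j}{s}.$$
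Let $\tau$ be the measure on finitely supported sequences that is the product of copies of $\delta_0+dz/|z|$. The prior $\Pi$ has two independent parts.

- For a fixed $\gamma\ge50$, the coefficients have the distribution
$$\Pi(d\xi)\propto\exp\Big\{-\gamma\,\mathrm{pen}(\xi)-\sum_\nu|\nu|^4\xi_\nu^2\Big\}\tau(d\xi).\tag{2}$$
- The noise level $\sigma$ has any fixed continuous positive density on $(0,\infty)$.

The prior is proper by (S.2) below. For the spline system it does not depend on $n$.

**Remark 1.** Penalties of the form $s\log(N/s)$ are familiar from Birgé and Massart (2001) and Castillo and van der Vaart (2012). Here each magnitude pays its own penalty. A common magnitude costs a constant per coefficient, which avoids logarithmic losses in $L_2$. A rare magnitude is expensive even on a densely occupied level, which prevents the fitting of isolated noise peaks. This plays the role of the truncation in Schmidt-Hieber (2013).

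## 3 Convergence properties of the multiscale kernel mixture

For $1\le q\le\infty$, let
$$\epsilon_{n,q}=\Big(\frac{q\wedge\log n}{n}\Big)^{\alpha/(2\alpha+p)}.$$

**Theorem 1 (Rate of contraction).** *Let $\Pi$ be the prior of Section 2.2, and let $B,\sigma_0>0$ and $\kappa\ge1$. Assume either that*

*(a) the spline system of degree $m$ is used and $0<\alpha\le m+1$; or*

*(b) the variable-degree system is used and $\alpha>0$.*

*Then there is a constant $M$ such that*
$$\sup_{f_0\in\mathfrak C^{\alpha,B}}\ \sup_{\kappa^{-1}\le p_x\le\kappa}\mathbb E_0\,\Pi\big(\|f-f_0\|_q>M\epsilon_{n,q}\text{ for some }q\in[1,\infty]\ \big|\ \mathcal D_n\big)\to0.$$

Since $p_x\le\kappa$, the case $q=2$ gives the rate $n^{-\alpha/(2\alpha+p)}$ in the $L_2(\mathbb P_x)$ loss of Xie and Xu. The case $q=\infty$ shows that the restriction $\alpha>p/2$ is not intrinsic to Bayesian supremum norm adaptation in regression.

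We outline the proof. The usual testing argument does not give optimal supremum norm rates (Hoffmann et al., 2015). We show instead that a typical posterior draw cannot be improved much by any local change of its coefficients. This leads to two lemmas.

For $J/2\le t\le J$, write
$$f-f_0^t=\sum_k\theta_k\phi_{tk}+\sum_{|\nu|>t}\xi_\nu\psi_\nu.\tag{3}$$
For a region $U$ of level $t$, let $E_t(U)$ be the part of
$$\omega_t\sum_k\theta_k^2+\sum_{|\nu|>t}\omega_\nu\xi_\nu^2$$
that comes from functions attached to cubes contained in $U$.

**Lemma 2 (Local error bound).** *With high probability, for all $J/2\le t\le J$ and all regions $U$ of level $t$,*
$$E_t(U)\le C\,\#U\,\{\Lambda(U)+\lambda_t\}.$$

Lemma 2 gives sub-Gaussian tails for the spatial distribution of the coarse error. It does not yet exclude narrow spikes. These are ruled out by showing that a class which is too rare for its level can profitably be deleted.

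**Lemma 3 (Regularity of posterior draws).** *With high probability, $\xi_\nu=0$ for $|\nu|>J+C$, and $|\xi_\nu|\le C2^{-\alpha|\nu|}$ for $|\nu|\ge3J/4$.*

Theorem 1 follows by splitting the error at the level $t$ for which $\lambda_t\asymp q\wedge\log n$. The next theorem shows that the rate cannot be improved, even when $q$ varies with $n$.

**Theorem 2 (Lower bound).** *There is $c>0$ such that, for all large $n$, all $q\in[1,\infty]$ and every estimator $\hat f$,*
$$\sup_{f_0\in\mathfrak C^{\alpha,B}}\mathbb P_0(\|\hat f-f_0\|_q\ge c\,\epsilon_{n,q})\ge1/4.$$

Finally, some change of prior is necessary. Recall that Xie and Xu draw a resolution $K$. Given $K$, they draw one center in each of the $K^p$ cells, a bandwidth $h\asymp1/K$, and independent coefficients for polynomials of a fixed degree. These coefficients have a continuous positive density on a compact interval around zero. Their $\sigma$ has such a density on a compact interval containing $\sigma_0$.

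**Proposition 1.** *Let $\Pi_{\mathrm{XX}}$ be the prior of Xie and Xu (2017, Section 2.2), with the bump, triangle or Epanechnikov kernel. There are $c>0$ and functions $f_0=f_{0,n}\in\mathfrak C^{\alpha,B}$ such that*
$$\mathbb E_0\,\Pi_{\mathrm{XX}}\big(\|f-f_0\|_2<c(\log n/n)^{\alpha/(2\alpha+p)}\mid\mathcal D_n\big)\to0.$$

Rousseau and Szabó (2017) found a similar loss for linear sieve priors.

## 4 Discussion

Theorems 1 and 2 determine the optimal adaptive contraction rate over Hölder balls for the whole scale of $L_q$ losses. Three limitations remain.

First, the prior that does not depend on $n$ adapts only up to smoothness $m+1$, while the prior that covers every $\alpha>0$ depends on $n$ through its basis. We have not obtained both properties in one prior.

Second, we use triangle or uniform kernels with fixed centers. The proof relies on nested spaces and does not cover the bump kernel with random centers.

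Third, the errors are Gaussian, the constant $50$ is not optimized, and we make no claim about the cost of posterior computation.

## Appendix: Notations

The data are $\mathcal D_n=(x_i,y_i)_{i\le n}$, and $\|\cdot\|_q$ is the Lebesgue $L_q$ norm. We write $\langle g,h\rangle_n=\sum_ig(x_i)h(x_i)$, without normalization, and $|g|_n^2=\langle g,g\rangle_n$. The same notation applies to the vectors $\mathbf y$ and $\mathbf e$ of responses and errors.

Cubes of level $t$ are the cells of the dyadic partition of $\mathcal X$ with side $2^{-t}$. A *region* $U$ of level $t$ is a nonempty union of such cubes. Their number is $\#U$, and $\Lambda(U)=\log(\mathrm e2^{tp}/\#U)$. The region $U^{[r]}$ consists of all cubes within $r$ steps, in each coordinate, of a cube of $U$. The cube to which $\psi_\nu$ is attached is $Q_\nu$.

Constants $c,C>0$ may depend on the fixed parameters, but not on $n,q,f_0$ or $p_x$. "With high probability" refers to drawing the data from $\mathbb P_0$ and then $(\xi,\sigma)$ from the posterior. It means that the probability tends to one, uniformly in $f_0$ and $p_x$. Throughout, $n$ is large.

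## Supplementary Material

We repeatedly use the following facts, valid for $t\le J$:
$$\lambda_t\ge2^{(J-t)p}\ge1,\qquad\lambda_J\le C,\qquad\omega_t\asymp n2^{-tp}\ge n^c.$$
If $J/2\le t\le J$, then also $\sum_{j\le t}N_j\le C2^{tp}$, and $\Gamma_j\le C(1+t-j)$ for $j\le t$.

### S.1 Proof of Lemma 1

*Spline system.* Properties (A1)–(A3) restate the facts quoted in Section 2.1. Dual wavelets above level $j_0$ annihilate polynomials of degree $m$. Taylor's theorem therefore gives $|\xi_\nu(f_0)|\le C2^{-\alpha|\nu|}$, and (A4) follows by summation.

To obtain (1), first let $p=1$, $K=2^j$ and $w_k(x)=(1-|Kx-k|)_+$ for $0\le k\le K$. These weights sum to one. Set $P_0=f(0)$. Given $P_k$ with $P_k(k/K)=f(k/K)$, define
$$P_{k+1}=(f-w_kP_k)/w_{k+1}\quad\text{on }[k/K,(k+1)/K].$$
The numerator vanishes at $k/K$. Hence $P_{k+1}$ is a polynomial of degree at most $m-1$, and it agrees with $f$ at $(k+1)/K$. Tensor products give the representation for general $p$.

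*Variable-degree system.* By downward induction, $V_j$ is a direct sum over the cubes of level $j$ and contains their indicators. Each summand has dimension at most $(m_j+1)^p$. Moreover, $V_j\ominus V_{j-1}$ is orthogonal to $\mathcal P_{j-1}$. Orthonormality gives (A2), with $\tilde\psi_\nu=2^{|\nu|p}\psi_\nu$.

We claim that there is a nondecreasing function $a$, depending only on $p$, such that
$$\|g\|_\infty\le a(m_j)2^{jp/2}\|g\|_2\tag{S.1}$$
for every $g\in V_j$ supported in a cube of level $j$. We use induction on $m=m_j$. For $m=2p$, this is equivalence of norms on polynomials.

For $m>2p$, let $j'>j$ be the first level with $m_{j'}<m$, and let $\mathsf Q$ be the orthogonal projection onto $V_{j'}$. The spaces $\mathcal P_j,\dots,\mathcal P_{j'-1}$ are nested, so $V_j=\mathsf Q\mathcal P_j$. Thus $g=\mathsf Q\pi$ for a polynomial $\pi$ on the cube.

The induction hypothesis gives $\|\mathsf Q\pi\|_\infty\le a(m-1)\|\pi\|_\infty$. Since $V_{j'}$ contains piecewise constants,
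$$\|\pi-\mathsf Q\pi\|_2\le C_m2^{-(j'-j)}\|\pi\|_2.$$
If $C_m2^{-(j'-j)}\le1/2$, then $\|\pi\|_2\le2\|g\|_2$, and (S.1) follows from the polynomial case. Otherwise $j'-j$ is bounded in terms of $m$, and (S.1) follows from the induction hypothesis because $g\in V_{j'}$.

Consequently (A1) and (A3) hold with $D=1$ and a bound $\Gamma^*(m_j)$. Here $\Gamma^*(m)\ge m$ is nondecreasing and depends only on $p$. Let $\bar m_n$ be the largest $m\ge2p$ with $\Gamma^*(m)\le\log n$, or $2p$ if there is none. Then $\bar m_n\to\infty$. Since $m_j$ is bounded for $j\ge J/4$, the stated choice of $\Gamma_j$ is valid.

Taylor's theorem gives $|\xi_\nu(f_0)|\le C\Gamma_j2^{-j\min(\alpha,m_j+1)}$ at level $j$. Once $\bar m_n\ge\alpha$, the inequality $m_j+1<\alpha$ implies $m_j\ge j^{-1}\log_2n$. Hence
$$|\xi_\nu(f_0)|\le C\Gamma_j(2^{-j\alpha}+2^{-j}/n).$$
As $1/n\le2^{-J\alpha}$, this proves (A4). ∎

### S.2 The design, the penalty and the noise

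**Lemma S1.** *With high probability, every cube of level $t\le J$ contains at most $Cn2^{-tp}$ design points. Moreover, for every $t\le J$ and every finite sum $F=\sum_k\theta_k\phi_{tk}+\sum_{|\nu|>t}\xi_\nu\psi_\nu$,*
$$|F|_n^2+\sum_{|\nu|>t}|\nu|^4\xi_\nu^2\asymp\omega_t\sum_k\theta_k^2+\sum_{|\nu|>t}\omega_\nu\xi_\nu^2.$$

*Proof.* Let $j_1\ge J$ be the largest level with $n2^{-j_1p}\ge\log^2n$. On each cube $Q$ of that level, consider the Gram matrix of a normalized basis of the polynomials of coordinate degree at most $\Gamma$. Apply Bernstein's inequality to its entries and take a union bound. With probability at least $1-Cn\exp(-c\log^2n)$,
$$\sum_{x_i\in Q}\pi(x_i)^2\asymp n\int_Q\pi^2$$
for all such $Q$ and polynomials $\pi$. This gives the bound on the counts, and also $|g|_n^2\asymp n\|g\|_2^2$ on $V_{j_1}$.

The support of a function of level $j>j_1$ contains at most $C\log^2n$ design points. Bounded overlap and the Cauchy–Schwarz inequality give
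$$\Big|\sum_{|\nu|>j_1}\xi_\nu\psi_\nu\Big|_n^2\le C\log^2n\sum_{j>j_1}j^{-4}\sum_{|\nu|>j_1}|\nu|^4\xi_\nu^2\le\frac C{\log n}\sum_{|\nu|>j_1}|\nu|^4\xi_\nu^2.$$
Since $\omega_j\asymp j^4$ for $j>j_1$, the result follows from (A2). ∎

The function $\mathrm{ent}_j$ is increasing and concave on $[0,N_j]$, with derivative $\log(\mathrm eN_j/s)$. Thus $\mathrm{pen}$ cannot increase when coefficients are set to zero. It is subadditive over disjoint supports, and it is at least the size of the support. For an index set $G$, write
$$\mathrm{pen}_G(\xi)=\mathrm{pen}(\xi)-\mathrm{pen}(\xi1_{G^c}).$$
Let $\tau_G$ be the product measure on the coordinates in $G$. We have
$$\int\mathrm e^{-2\,\mathrm{pen}}\,d\tau\le C,\qquad\int\mathrm e^{-\mathrm{pen}_G}\,d\tau_G\le\mathrm e^{2\#G},\tag{S.2}$$
where in the second bound $G$ is finite and the other coordinates are held fixed.

To prove the first bound, note that each magnitude shell has measure $2\log2$. Also $\binom{N_j}s(2\log2)^s\le\mathrm e^{\mathrm{ent}_j(s)}$ and $\mathrm{ent}_j(s)\ge s+\log(\mathrm eN_j)$. The integral is therefore at most $\prod_{j,\ell}(1+\mathrm e^{-2|\ell|}/N_j)\le C$.

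For the second, adding one coefficient to a class with $o_\ell$ other members raises the penalty by at least $\log\{\mathrm eN_j/(o_\ell+1)\}+|\ell|1(o_\ell=0)$. The integral over this coefficient is at most
$$1+\frac{2\log2}{\mathrm eN_j}\Big(2\sum_\ell o_\ell+\sum_\ell\mathrm e^{-|\ell|}\Big)<\mathrm e^2.$$
Integrating the coordinates successively proves the bound.

A *window* consists of a level $t\in[J/2,J]$, a region $A$ of that level, and a choice $U\in\{A,A^{[3D]}\}$. For a window, put
$$s=\#A,\qquad u=s2^{-tp},\qquad\Lambda=\Lambda(A),\qquad W=\{\nu:|\nu|>t,\ Q_\nu\subset U\}.$$
Note that $uN\le s\lambda_t$. The set $W$ has at most $M_j=\Gamma\,\#U\,2^{(j-t)p}\le CuN_j$ indices of level $j$. For a finite $R\subset W$ with $r_j$ indices of level $j$, define
$$L(R)=\sum_jr_j\log(\mathrm eM_j/r_j)\ge\#R.$$

For $1\le r\le M$, we have $\binom Mr\le(\mathrm eM/r)^r$ and $2r\log(\mathrm eM/r)\ge r+\log(\mathrm eM)$. Hence $\sum_R\mathrm e^{-3L(R)}\le\prod_{j>t}(1+1/M_j)\le\mathrm e$. Similarly, $\sum_A\mathrm e^{-3s\Lambda}\le2^{-tp}$. Therefore
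$$\sum_{\text{windows}}\sum_R\mathrm e^{-3s\Lambda-3L(R)}\to0.\tag{S.3}$$

If $R=W\cap\operatorname{supp}\xi$, then
$$L(R)\le\mathrm{pen}_W(\xi)+Cu\,\mathrm{pen}(\xi).\tag{S.4}$$
Indeed, let $s_j$ count all nonzero coefficients of level $j$. Then
$$r_j\log(\mathrm eM_j/r_j)\le r_j\log(\mathrm eN_j/s_j)+M_js_j/N_j,$$
and concavity gives $\mathrm{pen}_W\ge\sum_jr_j\log(\mathrm eN_j/s_j)$.

**Lemma S2.** *With high probability, the following holds for every window and every $\xi$ with $\mathrm{pen}(\xi)\le CN$. If $F$ lies in the span of the $\phi_{tk}$ attached to $U$ and the $\psi_\nu$ with $\nu\in W\cap\operatorname{supp}\xi$, then*
$$\langle\mathbf e,F\rangle_n^2\le\sigma_0^2X|F|_n^2,\qquad X=9s\Lambda+11\,\mathrm{pen}_W(\xi)+C's\lambda_t.$$

*Proof.* Fix a window and a finite $R\subset W$, and condition on the design. The corresponding span has dimension $d\le Cs+\#R$. We have $\Pr(\chi_d^2>2d+3x)\le\mathrm e^{-x}$ (Laurent and Massart, 2000). Apply this to the projection of $\mathbf e$ onto the span, with $x=3s\Lambda+3L(R)$. Now use (S.3) and (S.4). ∎

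From now on we work on the events of Lemmas S1 and S2.

### S.3 Global concentration

Given $\sigma$, the posterior density of $\xi$ with respect to $\tau$ is proportional to $\exp(-H-\gamma\,\mathrm{pen})$, where
$$H(\xi)=\frac{|\mathbf y-f|_n^2}{2\sigma^2}+\sum_\nu|\nu|^4\xi_\nu^2.$$
Suppose that $\sigma^2\in[\sigma_0^2/2,2\sigma_0^2]$. Since $H$ is quadratic, Lemma S1 shows that independent centered perturbations $\eta_\nu$ of finitely many coordinates satisfy
$$\mathbb E\,H(\xi+\eta)\le H(\xi)+C\sum_\nu\omega_\nu\operatorname{var}(\eta_\nu).\tag{S.5}$$

**Lemma S3.** *Let $\sigma^2\in[\sigma_0^2/2,2\sigma_0^2]$. Fix a window, a finite $R\subset W$ and a set $T\subset\{\nu:|\nu|\le t\}$, and put $G=R\cup T$. Let $\xi'$ vanish on $R$. Define $Z_G=\int\exp(-H-\gamma\,\mathrm{pen})\,d\tau_G$, with the other coordinates fixed at those of $\xi'$. Then*
$$-\log Z_G\le H(\xi')+\gamma\,\mathrm{pen}(\xi'1_{G^c})+Cs+C\sum_{\nu\in T}\{\Lambda+\log(2+\sqrt{\omega_\nu}|\xi'_\nu|)\}.$$

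*Proof.* Obtain $\xi''$ from $\xi'$ by adding independent uniform variables on $[-\omega_\nu^{-1/2},\omega_\nu^{-1/2}]$ to the coordinates in $T$. Jensen's inequality gives
$$-\log Z_G\le\mathbb E\Big\{H(\xi'')+\gamma\,\mathrm{pen}(\xi'')+\sum_{\nu\in T}\log(\sqrt{\omega_\nu}|\xi''_\nu|/2)\Big\}.$$
By (S.5) and subadditivity, it remains to bound $\mathbb E\,\mathrm{pen}(\xi''1_T)$.

Put $\ell_j=\lfloor\log_2\omega_j^{-1/2}\rfloor$. If $\xi''_\nu$ belongs to class $(j,\ell)$, let $d_\nu=|\ell-\ell_j|$. Then $\mathbb Ed_\nu\le C\log(2+\sqrt{\omega_\nu}|\xi'_\nu|)$.

For every $\pi>0$, we have $\mathrm{ent}_j(a)\le a\log(1/\pi)+\mathrm eN_j\pi$. Take $\pi=u2^{-|\ell-\ell_j|}$ for class $(j,\ell)$. The entropy terms then total at most $\sum_T(\Lambda+d_\nu)+Cs$.

The terms $|\ell|$ total at most $\sum_Td_\nu$, plus $C\log n$ for each occupied class. There are two cases for this last contribution.

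- If $s\le2^{tp/2}$, then $\Lambda\ge c\log n$, so it is at most $C\Lambda\,\#T$.
- Otherwise $s\ge n^c$. Classes with $|\ell-\ell_j|\le\log n$ contribute at most $C\log^3n\le Cs$. The remaining classes contribute at most $C\sum_Td_\nu$. ∎

**Lemma S4.** *Let $\Delta_\nu$ be the coefficients of $f-f_0^J$. With high probability,*
$$\sigma^2\in[\sigma_0^2/2,2\sigma_0^2],\qquad\mathrm{pen}(\xi)\le CN,\qquad\sum_\nu\omega_\nu\Delta_\nu^2\le CN.$$

*Proof.* Put $v=|\mathbf e|_n^2/(n\sigma_0^2)$. By (A4), $|b_J|_n^2\le CN$, and the coefficients of $f_0^J$ satisfy $\sum|\nu|^4\xi_\nu(f_0^J)^2\le CN$. With high probability, $n(v-1)^2\le N$ and $|\langle\mathbf e,b_J\rangle_n|\le N$.

Let $\mathcal L$ be the likelihood ratio with respect to the truth. Apply Lemma S3 with $t=J$, $A=\mathcal X$, $R=\emptyset$, $T=\{|\nu|\le J\}$, and $\xi'$ equal to the coefficients of $f_0^J$. The sum over $T$ is at most $C\sum_{j\le J}N_j(1+J-j)\le CN$. Integrating over $\sigma\in[\sigma_0,\sigma_0(1+1/n)]$ gives
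$$\int\mathcal L\,d\Pi\ge\mathrm e^{-C_1N}.$$
Thus a set has negligible posterior probability if $\mathcal L\le\mathrm e^{-(C_1+1)N}$ on it. By Fubini's theorem and Markov's inequality, the same holds for a fixed set of prior probability at most $\mathrm e^{-(C_1+1)N}$. In view of (S.2), with high probability
$$\mathrm{pen}(\xi)+\sum_\nu|\nu|^4\xi_\nu^2\le CN.$$

For such $\xi$, put $F=f-f_0^J$. Lemma S2 with $t=J$ and $A=\mathcal X$ gives
$$|\mathbf y-f|_n^2\ge|\mathbf e|_n^2+\tfrac14|F|_n^2-CN.$$
With $z=\sigma_0^2/\sigma^2$, it follows that
$$\log\mathcal L\le\frac n2(\log z-zv+v)+CzN-cz|F|_n^2.$$
This is at most $-cn$ when $z\notin[1/2,2]$. For $z\in[1/2,2]$ it is at most $CN-c|F|_n^2$, because $\log z-zv+v\le v-1-\log v\le(v-1)^2$ for $v$ near one. Hence $|F|_n^2\le CN$ with high probability. Lemma S1 with $t=j_0$ completes the proof. ∎

### S.4 Local comparison

**Lemma S5.** *With high probability, the following holds for every window and every vector $g$ supported on $\{\nu:|\nu|\le t\}$. With $\xi'=\xi1_{W^c}-g$ and $\Lambda_\nu=\Lambda+\log(2+\sqrt{\omega_\nu}|\xi_\nu|)$,*
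$$H(\xi)-H(\xi')+(\gamma-6)\,\mathrm{pen}_W(\xi)\le3s\Lambda+Cs\lambda_t+C\sum_\nu\sqrt{\omega_\nu\Lambda_\nu}\,|g_\nu|.$$

*Proof.* Fix a window and sets $R,T,G$ as in Lemma S3. Conditionally on the data, $\sigma$ and $\xi_{G^c}$, the coordinates in $G$ have density $\exp(-H-\gamma\,\mathrm{pen})/Z_G$. By (S.2), the probability that this density is smaller than $\exp(-x-\mathrm{pen}_G-2\#G)$ is at most $\mathrm e^{-x}$.

We have
$$\sum_T\mathrm e^{-\Lambda\#T}\le\exp\Big(\mathrm e^{-\Lambda}\sum_{j\le t}N_j\Big)\le\mathrm e^{C_2s}.$$
Take $x=3s\Lambda+3L(R)+\Lambda\#T+C_2s$. By (S.3), with high probability
$$H(\xi)+\gamma\,\mathrm{pen}(\xi)+\log Z_G\le\mathrm{pen}_G(\xi)+3s\Lambda+5L(R)+3\Lambda\#T+C_2s$$
holds simultaneously for all windows and all $R,T$.

Intersect this event with that of Lemma S4. Choose $R=W\cap\operatorname{supp}\xi$ and $T=\operatorname{supp}g$. Lemma S3, (S.4) and $\mathrm{pen}_G\ge\mathrm{pen}_W$ give
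$$H(\xi)-H(\xi')+(\gamma-6)\,\mathrm{pen}_W\le3s\Lambda+Cs\lambda_t+C\sum_{\nu:g_\nu\ne0}\{\Lambda_\nu+\sqrt{\omega_\nu}|g_\nu|\}.\tag{S.6}$$

We now use Maurey's random sparsification (Pisier, 1981). Put $a_\nu=\sqrt{\Lambda_\nu/\omega_\nu}$. If $|g_\nu|\ge a_\nu$, let $\tilde g_\nu=g_\nu$. Otherwise let $\tilde g_\nu=a_\nu\operatorname{sign}(g_\nu)$ with probability $|g_\nu|/a_\nu$, and $\tilde g_\nu=0$ with the remaining probability, independently in $\nu$. Then
$$\mathbb E\tilde g_\nu=g_\nu,\qquad\mathbb E|\tilde g_\nu|=|g_\nu|,\qquad\operatorname{var}(\tilde g_\nu)\le a_\nu|g_\nu|.$$
Whenever $\tilde g_\nu\ne0$, we have $\Lambda_\nu+\sqrt{\omega_\nu}|\tilde g_\nu|\le2\sqrt{\omega_\nu\Lambda_\nu}|\tilde g_\nu|$. Since (S.6) holds for every vector, we may apply it to $\tilde g$ and take expectations. An application of (S.5) finishes the proof. ∎

The next three sections are deterministic on the events of Lemmas S1, S2, S4 and S5.

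### S.5 Proof of Lemma 2

Use the window with $A=U$, and write $E=E_t(U)$. Let $F_U$ be the part of (3) attached to cubes contained in $U$. Expand its coarse part as
$$g=\sum_{k\text{ attached to }U}\theta_k\phi_{tk}=\sum_{|\nu|\le t}g_\nu\psi_\nu.$$
Then $\xi'=\xi1_{W^c}-(g_\nu)$ is the coefficient sequence of $f-F_U$.

*Step 1: the cost of the change.* By (A1), $\|g\|_1\le C2^{-tp}\sqrt{sE/\omega_t}$. Hence (A3) and (A2) give
$$\sum_{|\nu|=j}|g_\nu|\le C(1+t-j)2^{-(t-j)p}\sqrt{sE/\omega_t},\qquad\sum_\nu\omega_\nu g_\nu^2\le CE.\tag{S.7}$$
Use (A4) and the inequality $\log(1+x)\le\Lambda+ux^2$ for $x\ge0$. For $|\nu|=j\le t$, they yield
$$\Lambda_\nu\le C(\Lambda+\lambda_t+t-j)+u\omega_\nu\Delta_\nu^2.$$
Take square roots and treat the two terms separately. For the first, use (S.7) and $\omega_j\le C2^{(t-j)p}\omega_t$. For the second, use the Cauchy–Schwarz inequality and Lemma S4. We obtain
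$$\sum_\nu\sqrt{\omega_\nu\Lambda_\nu}|g_\nu|\le C\sqrt{s(\Lambda+\lambda_t)E}+C\sqrt{uNE}\le C\sqrt{s(\Lambda+\lambda_t)E}.$$

*Step 2: the gain.* Put $\zeta=\omega_t^{-1/2}(1+\|\theta\|_\infty)\log^5n$, where the maximum is over all coarse coefficients in (3). For $|\nu|\le t$, properties (A3) and (A4) bound both $|\xi_\nu|$ and $|g_\nu|$ by $C(1+\|\theta\|_\infty)\log n$. Thus (S.7) gives
$$\sum_{|\nu|\le t}|\nu|^4\,|2\xi_\nu g_\nu-g_\nu^2|\le C\zeta\sqrt{sE}.$$
Since $\mathbf y-f=\mathbf e+b_t-F_U-F_{U^c}$,
$$H(\xi)-H(\xi')\ge\frac{|F_U|_n^2+2\langle F_{U^c}-b_t-\mathbf e,F_U\rangle_n}{2\sigma^2}+\sum_{\nu\in W}|\nu|^4\xi_\nu^2-C\zeta\sqrt{sE}.$$

Let $U^*=U^{[2D]}$. The function $F_U$ vanishes outside $U^{[D]}$. On that set, $F_{U^c}$ equals $F_{U^*\setminus U}$. Lemma S1 and (A4) therefore imply
$$2|\langle F_{U^c}-b_t,F_U\rangle_n|\le\tfrac14|F_U|_n^2+C\{E_t(U^*)-E+s\lambda_t\}.$$
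Lemma S2 gives $2|\langle\mathbf e,F_U\rangle_n|\le\frac14|F_U|_n^2+4\sigma_0^2X$.

Insert these bounds into Lemma S5. As $2\sigma^2\ge\sigma_0^2$, the noise contributes at most $44\,\mathrm{pen}_W+Cs(\Lambda+\lambda_t)$. Its first term is absorbed because $\gamma-6\ge44$. By Lemma S1,
$$\frac{|F_U|_n^2}{4\sigma^2}+\sum_{\nu\in W}|\nu|^4\xi_\nu^2\ge cE.$$
Absorbing also the terms containing $\sqrt E$, we find
$$E_t(U)\le C\{E_t(U^*)-E_t(U)+s(\Lambda+\lambda_t+\zeta^2)\}.$$

*Step 3: iteration.* We use the hole-filling device of Widman (1971). With $\vartheta=C/(1+C)<1$, the last inequality gives
$$E_t(U)\le\vartheta E_t(U^*)+s(\Lambda+\lambda_t+\zeta^2).$$
The region $U^{[2Di]}$ has at most $(4Di+1)^ps$ cubes, and its value of $\Lambda$ is no larger than that of $U$. Since $E_t(\mathcal X)<\infty$, iteration yields
$$E_t(U)\le Cs(\Lambda+\lambda_t+\zeta^2).$$

Apply this to the single cube carrying the largest $|\theta_k|$. We get $\omega_t\|\theta\|_\infty^2\le C(\log n+\lambda_t+\zeta^2)$. Since $\lambda_t\le\omega_t$ and $\omega_t\ge n^c$, it follows that $\|\theta\|_\infty\le C$. Hence $\zeta\le1$, which proves the lemma. ∎

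We record a consequence. Let $\Theta_t=\sum_k\theta_k\phi_{tk}$, and let $\bar\Theta_t$ equal $\sup_Q|\Theta_t|$ on each cube $Q$ of level $t$. The sum of its squared values over the cubes of $U$ is at most $CE_t(U^{[D]})/\omega_t$. Take for $U$ the cubes carrying the $s$ largest values. This shows that the decreasing rearrangement of $\bar\Theta_t$ satisfies
$$\bar\Theta_t^*(v)^2\le C\omega_t^{-1}\big[\min\{\log(\mathrm e/v),\log n\}+\lambda_t\big],\qquad0<v\le1.\tag{S.8}$$

### S.6 Proof of Lemma 3

Let $S=S_{j\ell}$ be a nonempty class with $j\ge3J/4$. Put
$$\mathcal H=\#S\,\log(\mathrm eN_j/\#S),\qquad t_1=\min(j-1,J).$$
We first prove that
$$\mathcal H\le C\,\#S\,\lambda_{t_1}.\tag{S.9}$$

Fix an integer $r\ge1$, to be chosen below. Constants that depend on $r$ are written $C_r$. For $t_1-r^2\le t\le t_1$, let $A_t$ be the union of the cubes of level $t$ that contain some $Q_\nu$ with $\nu\in S$. Since $x\log(\mathrm eN_j/x)$ increases on $[0,N_j]$,
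$$\#A_t\le\#S,\qquad\#A_t\,\Lambda(A_t)\le\mathcal H.$$
Let $W_t$ be the index set of the window with $A=A_t$ and $U=A_t^{[3D]}$. It contains $S$, and all its functions vanish outside $Y_t=A_t^{[4D]}$.

For $t'<t$, we have $Y_t\subset A_{t'}^{[2D]}$. Consequently $W_t\subset W_{t'}$. Moreover, every $\psi_\nu$ of level greater than $t'$ that does not vanish on $Y_t$ has $\nu\in W_{t'}$.

Put $\Phi_t=\sum_{\nu\in W_t}\omega_\nu\xi_\nu^2$. By Lemma 2,
$$\Phi_t\le C(\mathcal H+\#S\,\lambda_t).\tag{S.10}$$
Divide the range of levels into $r$ intervals of length $r$. One of them has endpoints $t'=t-r$ and $t$ with
$$\Phi_{t'}-\Phi_t\le\Phi_{t_1-r^2}/r\le C\mathcal H/r+C_r\#S\,\lambda_{t_1}.$$

Delete the coefficients in $W_t$. That is, put $F=\sum_{\nu\in W_t}\xi_\nu\psi_\nu$ and $f'=f-F$. On $Y_t$,
$$f'-f_0=\Theta_{t'}+\sum_{\nu\in W_{t'}\setminus W_t}\xi_\nu\psi_\nu-b_{t'}.$$
By Lemma S1, the middle term has squared empirical norm at most $C(\Phi_{t'}-\Phi_t)$. The last term contributes at most $C\#S\,\lambda_{t'}$ on $Y_t$. For the first term, the bound on the counts and (S.8) give
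$$|\Theta_{t'}1_{Y_t}|_n^2\le Cn\int_{Y_t}\bar\Theta_{t'}^2\le C2^{-rp}\,\#A_t\,\{\Lambda(A_t)+\lambda_{t'}\}.$$
Altogether,
$$|(f'-f_0)1_{Y_t}|_n^2\le C(r^{-1}+2^{-rp})\mathcal H+C_r\#S\,\lambda_{t_1}.\tag{S.11}$$

Deletion does not increase the quadratic prior term. By Lemma S2,
$$H(\xi)-H(\xi1_{W_t^c})\ge\frac{|F|_n^2+2\langle f'-f_0-\mathbf e,F\rangle_n}{2\sigma^2}\ge-C|(f'-f_0)1_{Y_t}|_n^2-2X.$$
Lemma S5 with $g=0$ now yields
$$(\gamma-28)\,\mathrm{pen}_{W_t}(\xi)\le21\mathcal H+C|(f'-f_0)1_{Y_t}|_n^2+C_r\#S\,\lambda_{t_1}.$$
The whole class $S$ is deleted, so $\mathrm{pen}_{W_t}(\xi)\ge\mathcal H$. Also $\gamma-28\ge22$. Using (S.11) and choosing $r$ large enough proves (S.9).

Suppose that $j>J$. Then (S.9) gives $\log(\mathrm eN_j/\#S)\le C$, whereas $\#S\le\mathrm{pen}(\xi)\le C2^{Jp}$. Hence $j\le J+C$.

It follows that $\lambda_{t_1}\le C\lambda_j$ in all cases. By (S.9) and (S.10),
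$$\#S\,\omega_j4^\ell\le\Phi_{t_1}\le C\,\#S\,\lambda_j.$$
Since $\lambda_j/\omega_j\le2^{-2j\alpha}$, we conclude that $2^\ell\le C2^{-j\alpha}$. ∎

### S.7 Proof of Theorem 1

Let $q\in[1,\infty]$ and $\bar q=q\wedge\log n$. Choose the largest $t$ with $\lambda_t\ge\bar q$. Then $\lambda_t\asymp\bar q$, and
$$3J/4\le J-C\log\log n\le t\le J.$$
The function $v\mapsto\sqrt{\log(\mathrm e/v)}$ has $L_q(0,1)$ norm at most $C\sqrt q$. Hence (S.8) gives
$$\|\Theta_t\|_q\le C\sqrt{(\bar q+\lambda_t)/\omega_t}\le C2^{-t\alpha}.$$
By Lemma 3, (A1) and (A4),
$$\Big\|\sum_{|\nu|>t}\xi_\nu\psi_\nu\Big\|_\infty+\|b_t\|_\infty\le C2^{-t\alpha}.$$
Finally, $2^{-t\alpha}=(\lambda_t/n)^{\alpha/(2\alpha+p)}\le C\epsilon_{n,q}$. Neither the event used nor the constants depend on $q$. ∎

### S.8 Proof of Theorem 2

Put
$$K=\lceil(n/\bar q)^{1/(2\alpha+p)}\rceil,\qquad d=\min(\lceil16\mathrm e^{\bar q}\rceil,K^p),\qquad s=\lfloor K^p/d\rfloor.$$
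Then $16\le d\le17\mathrm e^{\bar q}$ and $\log d\ge c\bar q$. Form $s$ disjoint groups of $d$ cells from the grid of side $1/K$. For $a\in\{1,\dots,d\}^s$, let $f_a$ have a rescaled copy of a fixed smooth bump, of height $\eta K^{-\alpha}$, in cell $a_i$ of group $i$. For small $\eta$, these functions belong to $\mathfrak C^{\alpha,B}$.

A Hamming ball of radius $s/4$ has at most $2^sd^{s/4}\le d^{s/2}$ points. We can therefore choose $M\ge d^{s/2}\ge4$ vectors at mutual distance at least $s/4$. The corresponding functions satisfy
$$\|f_a-f_{a'}\|_q\ge c\eta K^{-\alpha}(8d)^{-1/q}\ge c'\eta\,\epsilon_{n,q}.$$
The Kullback–Leibler divergences between the sample distributions are at most
$$Cn\eta^2sK^{-2\alpha-p}\le C\eta^2\log M.$$
By Fano's inequality, any rule for identifying $a$ has maximal error probability at least $1/2-C\eta^2$. Taking $\eta$ small proves the theorem. ∎

### S.9 Proof of Proposition 1

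We use the prior mass method of Castillo (2008). For a large even integer $K_1$, put $f_0(x)=\eta K_1^{-\alpha}\sin(\pi K_1x_1)$. This belongs to $\mathfrak C^{\alpha,B}$ for small fixed $\eta$.

*Small resolutions cannot approximate $f_0$.* On a segment of length $1/K$ parallel to the first axis, a function (1) has the sign of a sum of boundedly many terms $\varphi\{(x-\mu_k)/h\}P_k(x)$. These sums form a family definable in the real exponential field. That structure is o-minimal (Wilkie, 1996). Hence the sets in any definable family have a uniformly bounded number of connected components (van den Dries, 1998, Chapter 3).

Each line parallel to the first axis therefore splits into at most $C_1K$ pieces on which $f$ has constant sign. If $K\le K_1/(4C_1)$, at least half the periods of $f_0$ on the line have no break point in their interior. On half of each such period, $|f-f_0|\ge|f_0|$. Thus, for some $c_1>0$, the event
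$$\mathcal B=\{\|f-f_0\|_2<c_1K_1^{-\alpha}\}$$
forces $K>K_1/(4C_1)$.

*Large resolutions have little prior mass near $f_0$.* Given $K$, choose $d\asymp K^p$ cells whose weights $w_k$ have disjoint supports. Each satisfies $\|w_k\|_2^2\ge cK^{-p}$. Condition on everything except the constant terms of the corresponding $d$ polynomials. The event $\mathcal B$ confines these terms to a Euclidean ball of radius $CK_1^{-\alpha}\sqrt d$. Their density is bounded, so the conditional probability is at most $(CK_1^{-\alpha})^d$. Therefore
$$\Pi_{\mathrm{XX}}(\mathcal B)\le\exp(-cK_1^p\log K_1).$$

*The marginal likelihood.* Fix one resolution with positive prior probability. The event that all coefficients and $|\sigma-\sigma_0|$ are at most $1/n$ in absolute value has prior probability at least $n^{-C}$.

Now take $K_1\sim(an/\log n)^{1/(2\alpha+p)}$, where $a$ is a constant. On the event just described, the mean and second moment of the one-observation log-likelihood ratio are at most $CK_1^{-2\alpha}$ in absolute value. Jensen's and Chebyshev's inequalities, as in Ghosal, Ghosh and van der Vaart (2000, Lemma 8.1), give
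$$\int\mathcal L\,d\Pi_{\mathrm{XX}}\ge n^{-C}\exp(-CnK_1^{-2\alpha})$$
with probability tending to one.

Since $nK_1^{-2\alpha}\sim a^{-1}K_1^p\log n$, for large $a$ the prior probability of $\mathcal B$ is negligible compared with this lower bound. Fubini's theorem and Markov's inequality give $\mathbb E_0\Pi_{\mathrm{XX}}(\mathcal B\mid\mathcal D_n)\to0$. ∎
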